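\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\title{Novikov-Morse Inequalities for Arbitrary Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove Novikov-Morse inequalities for every continuous flow on a compact polyhedron. The flow need not carry a cocycle or admit a Lyapunov 1-form. The inequalities bound from below the Conley indices of the part of the dynamics that remains chain recurrent on a covering. They hold, with $L^2$-Betti numbers, for all amenable coverings, and they fail for every covering group containing a nonabelian free group. For free abelian coverings they include torsion numbers over an explicit principal ideal domain, and we determine exactly the flat line bundles for which they hold. They are attained on every closed manifold of dimension at least six with infinite cyclic fundamental group. The inequalities of Fan and Jost for flows carrying a cocycle are a special case.
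\end{abstract}

\section{Introduction}

If a Morse function on a closed manifold $X$ has $c_j$ critical points of index $j$, and $b_j$ are the Betti numbers of $X$, then
$$\sum_j c_jt^j=\sum_j b_jt^j+(1+t)Q(t),$$
where $Q$ has nonnegative coefficients. This relation has been extended in two directions. Novikov \cite{No} replaced the function by a closed Morse 1-form in a class $\alpha\in H^1(X;\R)$, and the Betti numbers by invariants of the covering determined by $\alpha$. Conley and Zehnder \cite{Co,CZ} replaced the gradient flow by an arbitrary flow, and the critical points by the sets of a Morse decomposition. Their relation needs no assumption on the flow, because every flow has Morse decompositions that approximate its chain recurrent set.

Fan and Jost \cite{FJ1,FJ2} combined the two extensions. Building on Farber's inequalities with flat bundles \cite{Fa2}, they proved
$$\sum_i p(h(A_i);t,\Z_p\otimes E)=p(X;t,a^\alpha\otimes E)+(1+t)Q(t)$$
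for flows that \emph{carry the cocycle} $\alpha$. Here $h(A_i)$ is the Conley index of an isolated invariant set on which $\alpha$ is exact, and $a^\alpha$ is a flat line bundle subject to an arithmetic condition. Carrying $\alpha$ means roughly that $\alpha$ is positive along the flow away from the $A_i$. This is a strong restriction. It already excludes any flow with two closed orbits whose periods have opposite signs.

Later work has clarified when such positivity holds. Farber, Kappeler, Latschev and Zehnder \cite{FKLZ} introduced the projection $R_\alpha$ of the chain recurrent set of the lifted flow, and gave conditions for the existence of a Lyapunov 1-form. Marty \cite{Ma} gave a criterion for the existence of equivariant Lyapunov maps. In other directions, Fried \cite{Fr} related closed orbits to torsion invariants, and Lima, da Silveira and Vieira \cite{LSV} constructed connection matrices on coverings. Morse inequalities with $L^2$-Betti numbers are due to Novikov and Shubin \cite{NS}. Kato, Kishimoto and Tsutaya \cite{KKT} extended them to certain bounded, non-invariant Morse functions on amenable coverings.

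The goal of this paper is to remove the positivity assumption altogether. For a regular covering with group $G$, let $R_G$ be the projection of the chain recurrent set of the lifted flow. We define \emph{$G$-Morse decompositions} and show that every flow has such decompositions arbitrarily close to $R_G$ (Theorem \ref{exist}). Our main result, Theorem \ref{amen}, states that
$$\sum_i p_G(h(A_i);t,E)=p_G(X;t,E)+(1+t)Q(t)$$
for every flow and every $G$-Morse decomposition, provided $G$ is amenable. For the covering of $\alpha$ and trivial $E$, the coefficients of $p_G(X;t,E)$ are the Novikov numbers. The class $\alpha$ need not be exact on the $A_i$.

When the $A_i$ are connected and the covering is trivial near them, we also obtain torsion terms (Theorems \ref{cancel} and \ref{torsion}). For $G=\Z^s$ the role of the Novikov ring is taken by a principal ideal domain $\Lambda_s$ that does not depend on a direction. The inequalities of Fan and Jost are recovered in Corollary \ref{FJ}.

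These results are optimal in three respects.
\begin{enumerate}
\item The range of flat line bundles in Theorem \ref{torsion} cannot be enlarged (Corollary \ref{fail}). For $s=1$ the condition is that neither $a$ nor $a^{-1}$ is an algebraic integer.
\item The main theorem does not extend to all coverings. It fails whenever $G$ contains a nonabelian free group (Corollary \ref{fail}).
\item If $M$ is closed, $\dim M\ge6$ and $\pi_1M=\Z$, then one smooth flow attains the bounds in all degrees (Theorem \ref{exact}). This is the analogue for arbitrary flows of Farber's exactness theorem \cite{Fa1}.
\end{enumerate}
We do not prove exactness for other fundamental groups. Nor do we decide which non-amenable groups without free subgroups satisfy the main theorem.

The lifted flow need not have an equivariant Lyapunov function, so we cannot filter a fundamental domain by level sets. Instead we order the simplices of the covering by means of the flow, as in computational Conley theory \cite{KMV}. The time-one map is a homotopy idempotent that respects this order, and we split it by a device of Thomason \cite{Th}. The use of localization goes back to Farber and Ranicki \cite{Fa1,FR}, and the matchings in Section 5 are modelled on discrete Morse theory \cite{Fo}.

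\medskip
\noindent{\bf Structure of this paper}

\noindent 1 Introduction\\
2 Basic results about flows on coverings\\
3 Deformation of complexes\\
4 Novikov-Morse theory\\
5 Sharpness of the inequalities\\
References

\section{Basic results about flows on coverings}

\subsection{Chains and $G$-Morse decompositions}

Let $X$ be a compact connected polyhedron of dimension $m$ with a continuous flow $(x,t)\mapsto x\cdot t$. Let $P:\bar X\to X$ be a connected regular covering with group $G$. We lift the flow and a length metric $d$ to $\bar X$. For bounded times the lifted flow is uniformly continuous.

We write $\bar Y=P^{-1}(Y)$, and $\cl$ denotes closure. The maximal invariant subset of $N$ is $I(N)$. A compact set $N$ \emph{isolates} $S$ if $S=I(N)\subset\Int N$. The \emph{covering of $\alpha\in H^1(X;\R)$} corresponds to the kernel of the period homomorphism. Its group is $\Z^s$, written multiplicatively, and $\alpha$ embeds it in $\R$.

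\begin{definition}
Let $S\subset X$ be compact and invariant. An \emph{$\ep$-chain modulo $S$} is a sequence $x_0,\dots,x_n$ in $\bar X$, $n\ge1$, in which each step is of one of two kinds:
\begin{itemize}
\item a \emph{flow step}: $d(x_i\cdot t_i,x_{i+1})<\ep$ for some $t_i\in[1,2]$;
\item an \emph{$S$-step}: $x_i$ and $x_{i+1}$ are within $\ep$ of one point of $\bar S$.
\end{itemize}
The chain is \emph{closed} if $x_n=x_0$. It \emph{lies over} $N$ if its points and its arcs $x_i\cdot[0,t_i]$ lie in $\bar N$.
\end{definition}

Let $R_G$ be the set of all $P(x)$ such that, for every $\ep>0$, the point $x$ is on a closed $\ep$-chain modulo $\emptyset$. Repeating a closed chain and merging steps shows that arbitrarily long times $t_i$ give the same set. So for the covering of $\alpha$ it is the set $R_\alpha$ of \cite{FKLZ}.

\begin{definition}
$S$ is a \emph{$G$-Morse set} if there are $\ep>0$ and a set $N$ isolating $S$ such that every closed $\ep$-chain modulo $S$ lies over $N$. A \emph{$G$-Morse decomposition} is a partition $\{A_1,\dots,A_n\}$ of a $G$-Morse set into compact invariant sets.
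\end{definition}

\begin{lemma}\label{limit}
Let $x_n\to x\notin\bar S$, where $x_n$ is on a closed $\ep_n$-chain modulo $S$ and $\ep_n\to0$. Extend the chains periodically. For fixed $l$ and large $n$, the $l$ steps before and after $x_n$ are flow steps, and they approximate the orbit of $x$. In particular, if the chains lie over a compact set $N$, then $P(x)\in I(N)$.

Consequently, if $S$ is a $G$-Morse set and $U$ is a neighborhood of $S$, then all closed $\ep$-chains modulo $S$ lie over $U$ when $\ep$ is small.
\end{lemma}

\begin{proof}
The arc $x\cdot[-2l,2l]$ has positive distance from $\bar S$, so the first statement follows by induction on the steps. If $N$ isolates $S$, then $P(x)\in I(N)$ contradicts $x\notin\bar S$. Since $X$ is compact, the last statement follows.
\end{proof}

\subsection{The order defined by a triangulation}

Fix a compact invariant set $S$, and lift a triangulation of $X$ of mesh less than $\delta$ to $\bar X$. For closed simplices of $\bar X$, draw an arrow $\sigma\to\tau$ if
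\begin{itemize}
\item[(a)] $\tau$ is a proper face of $\sigma$, or
\item[(b)] $d(\sigma\cdot t,\tau)<\delta$ for some $t\in[1,2]$, or
\item[(c)] $\sigma$ and $\tau$ are both within $\delta$ of one point of $\bar S$.
\end{itemize}
The strongly connected components of this graph are called \emph{classes}. Write $c'\le c$ if $c'=c$ or a path leads from $c$ to $c'$. This is a $G$-invariant partial order.

A class is \emph{recurrent} if it contains an arrow of type (b) or (c). Any other class is a single simplex. Let $|c|$ be the union of the open simplices of $c$, and let $c(x)$ be the class with $x\in|c(x)|$.

\begin{lemma}\label{order}
(1) If $t\ge1$ and $d(x\cdot t,y)<\delta$, then $c(y)\le c(x)$.

(2) If $x\in\bar S$ and $d(x,y)<\delta$, then $c(y)=c(x)$, and this class is recurrent.

(3) There is a function $\ep(\delta)\to0$ with the following property. A path from $\sigma$ to $\tau$ that contains an arrow of type (b) or (c) yields an $\ep(\delta)$-chain modulo $S$ between their barycenters. In particular, the barycenters of any two simplices of a recurrent class lie on a common closed $\ep(\delta)$-chain modulo $S$.
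\end{lemma}

\begin{proof}
For (1), write $t$ as a sum of numbers in $[1,2]$. Part (2) follows from (c). For (3), note that a succession of arrows of type (a) stays in one simplex. Absorb it into an adjacent arrow of type (b) or (c), and use uniform continuity.
\end{proof}

\begin{theorem}\label{exist}
For every flow and every neighborhood $U$ of $R_G$ there is a $G$-Morse set $S$ with $R_G\subset S\subset U$. If $R_G$ is an isolated invariant set, then it is a $G$-Morse set.
\end{theorem}

\begin{proof}
Use the order without arrows of type (c). Let $\bar S$ be the set of all $x$ for which $c(x\cdot t)$ is independent of $t$.

Choose $\delta'\le\delta$ such that $d(x,y)<\delta'$ implies $d(x\cdot1,y\cdot1)<\delta$. If $x\in\bar S$ and $d(x,y)<\delta'$, then
$$c(x\cdot(-1))\ge c(y)\ge c(x\cdot1),$$
so $c(y)=c(x)$. Thus $c$ is locally constant on the $\delta'$-neighborhood of $\bar S$, and every orbit contained in that neighborhood belongs to $\bar S$. Hence $S$ is closed and isolated.

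For $\ep<\delta'$, the class cannot increase along an $\ep$-chain modulo $S$. It is therefore constant on closed chains. Suppose that $x_n\to x\notin\bar S$ as in Lemma \ref{limit}. Only finitely many simplices are near $x$, so we may assume $c(x_n)=c$. Fix $t$. For large $n$, the $n$-th chain contains points $y,z$ with
$$d(y\cdot t',x\cdot t)<\delta,\qquad d(x\cdot(t+t''),z)<\delta$$
for some $t',t''\ge1$. Hence $c\ge c(x\cdot t)\ge c$. This gives $x\in\bar S$, a contradiction. So closed $\ep$-chains modulo $S$ accumulate only on $\bar S$ as $\ep\to0$. It follows that $S$ is a $G$-Morse set containing $R_G$.

Each point of $\bar S$ lies in a recurrent class. It is thus within $\delta$ of a point on a closed $\ep(\delta)$-chain modulo $\emptyset$. As $\delta\to0$, the projections of such points accumulate only on $R_G$. Hence $S\subset U$ for small $\delta$. If $U$ isolates $R_G$, then $S=R_G$.
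\end{proof}

\subsection{Flows carrying a cocycle}

\begin{definition}
Let $G=\Z^s$, and let $\Pi\subset G$ be a subsemigroup with $1\notin\Pi$. The flow is \emph{$\Pi$-positive modulo $S$} if there are $\ep>0$ and a set $N$ isolating $S$ such that:
\begin{itemize}
\item the covering is trivial over a neighborhood of $N$;
\item every $\ep$-chain modulo $S$ from a point $x$ to $gx$ either lies over $N$ or has $g\in\Pi$.
\end{itemize}
\end{definition}

Taking $g=1$ shows that $S$ is then a $G$-Morse set.

We recall the generalized $\alpha$-flows of \cite[Definition 2.1]{FJ2}. One is given a continuous cocycle $\alpha$, connected invariant sets $A_i$ with disjoint isolating neighborhoods $B_i$, and constants $\rho,T_0>0$ and $0\le\lambda<1$. With $B=\bigcup B_i$, the conditions are:
\begin{itemize}
\item[(i)] $\alpha$ has a primitive $\beta$ near $B$, with $0\le\beta\le\lambda\rho$ on $B$;
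\item[(ii)] $\int\alpha\ge\rho$ on each maximal orbit arc in $X\setminus B$ of finite duration;
\item[(iii)] $\int\alpha\ge\rho$ on each subarc of duration $T_0$ of a maximal orbit arc in $X\setminus B$ of infinite duration.
\end{itemize}

\begin{proposition}\label{carry}
On the covering of $\alpha$, a generalized $\alpha$-flow is $\Pi$-positive modulo $S=\bigcup A_i$, where $\Pi=\{g:\alpha(g)>0\}$.
\end{proposition}

\begin{proof}
For a path $\gamma$ from $x\in B$ to $y\in B$, put $J(\gamma)=\int_\gamma\alpha+\beta(x)-\beta(y)$. Then $J$ is additive, vanishes on paths in $B$, is unchanged by small deformations, and equals the period on loops. By (i) and (ii), an orbit arc with ends in $B$ has $J\ge0$, and it has $J\ge(1-\lambda)\rho$ if it leaves $B$.

Choose $r>0$ so that the $3r$-neighborhood $V$ of $S$ has closure in $\Int B$. A forward orbit at distance at least $r$ from $S$ cannot eventually remain in $B$. It makes infinitely many excursions from $B$ or one infinite excursion, so $\int\alpha$ is unbounded above along it. By compactness there is a bounded time within which every orbit either comes closer than $r$ to $S$ or accumulates an integral greater than $1$. Hence there is $T$ such that $\int\alpha>\lambda\rho+2$ on every orbit arc of duration at least $T$ that stays at distance at least $r$ from $S$.

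Consider an $\ep$-chain modulo $S$ whose projection is closed. Regard this projection as a curve made of orbit arcs and short jumps. Cut it, at points of $V$, into parts lying in $V$ and \emph{passages}, which stay at distance at least $2r$ from $S$. For small $\ep$ the passages contain only flow steps. Any portion of a passage of duration at most $2T$ is then as close as we wish to an orbit arc.

A passage of duration at least $T$ splits into portions of duration between $T$ and $2T$, so it has $J>0$. A shorter passage has the same $J$ as the nearby orbit arc. So it has $J\ge0$, with equality only if that arc lies in $B$. If the curve misses $V$, traverse it repeatedly and use the estimate for long passages.

Let $N$ be a compact neighborhood of $B$ that isolates $S$ and lies in the interior of the domain of $\beta$. For small $\ep$, we have shown that the period is positive unless the chain lies over $N$.
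\end{proof}

\section{Deformation of complexes}

Let $k$ be a principal ideal domain, $E$ a local system of finitely generated free $k$-modules on $X$, and $E^*$ its dual.

\subsection{Ordered complexes}

An \emph{ordered module} is a finitely generated free $kG$-module with a $kG$-basis $\{e_i\}$ and a class $c_i$ attached to each $e_i$. The element $ge_i$ is given the class $gc_i$. An \emph{ordered map} is a $kG$-linear map that sends each $ge_i$ to a $k$-linear combination of such elements of smaller or equal class.

Let $\gr_c$ denote the $k$-span of the elements of class $c$, and put $\gr=\bigoplus_c\gr_c$. These are additive functors: on maps, they keep only the components that preserve the class. The symbol ${}^\vee$ denotes the finitely supported $k$-dual. In an \emph{ordered complex} the differential is ordered, and we require the same of chain maps and homotopies. Our complexes are bounded and vanish in negative degrees.

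\begin{lemma}\label{split}
Let $C$ be an ordered complex and $e:C\to C$ a chain map with $e^2\simeq e$. For every $l$ there is an ordered complex $D$ with the following property. For each additive functor $T$ from ordered modules to modules, covariant or contravariant, the (co)homology of $TD$ in degrees $j<l$ is isomorphic to the image of $e$ on the (co)homology of $TC$.
\end{lemma}

\begin{proof}
Put $e_i=1-e$ for even $i$ and $e_i=e$ for odd $i$. Let $C[i]$ be $C$ shifted up by $i$. We construct complexes $C=D_0\subset D_1\subset\cdots$ and maps $a_i:C[i]\to D_i$ with $a_ie_i\simeq a_i$.

Start with $a_0=e_0$. Given $a_i$, let $D_{i+1}$ be its mapping cone, with projection $\pi:D_{i+1}\to C[i+1]$. Since $a_ie_{i+1}\simeq0$, there is a chain map $b:C[i+1]\to D_{i+1}$ with $\pi b=e_{i+1}$. Put $a_{i+1}=be_{i+1}$.

Write $H$ for (co)homology after applying $T$. We claim that the inclusion of $C$ and the map $a_i$ identify $H(D_i)$ with $eH(C)\oplus e_iH(C[i])$. This is clear for $i=0$. Suppose it holds for $i$. Then, in either variance, the long exact sequence of the cone breaks into short exact sequences with end terms $eH(C)$ and $e_{i+1}H(C[i+1])$. They are split by $a_{i+1}$, because $\pi a_{i+1}\simeq e_{i+1}$. This proves the claim. Since $C[l]$ vanishes in degrees below $l$, we can take $D=D_l$.
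\end{proof}

\subsection{The Conley index on a covering}

An \emph{index pair} for an isolated invariant set $A$ is a compact pair $N_0\subset N_1$ with three properties:
\begin{itemize}
\item $\cl(N_1\setminus N_0)$ isolates $A$, and $A\subset\Int(N_1\setminus N_0)$;
\item $N_0$ is positively invariant relative to $N_1$;
\item every orbit leaving $N_1$ first meets $N_0$.
\end{itemize}
Using compactly supported Alexander-Spanier cohomology, define the $kG$-module
$$CH^j(A)=H^j_c\big(P^{-1}(N_1\setminus N_0);E^*\big).$$
Index pairs exist in every neighborhood of $A$. The spaces $N_1/N_0$ of any two are homotopy equivalent through maps and homotopies that move points along orbits or send them to the base point \cite{Co,Sa}. These lift equivariantly to $\bar X$. So $CH^*(A)$ is independent of the pair, and it is additive for disjoint unions.

If the covering is trivial near $A$, then $CH^j(A)=kG\otimes_kH^j(h(A);E^*)$. Here $H^j(h(A);E^*)=H^j(N_1,N_0;E^*)$ is the usual cohomology index.

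\subsection{An ordered model of the covering}

\begin{proposition}\label{model}
Let $S$ be a $G$-Morse set and let $\delta$ be small. Put $S_c=\bar S\cap|c|$. Then $CH^j(S)=0$ for $j>m$. For every $l$ there is an ordered complex $D$ such that the following hold for $j<l$.

(1) For every ring homomorphism $kG\to\Lambda$, the module $H_j(\Lambda\otimes_{kG}D)$ is isomorphic to $H_j(X;\Lambda\otimes E):=H_j(\Lambda\otimes_{kG}C_*(\bar X;E))$.

(2) $H^j((\gr D)^\vee)\cong CH^j(S)$ as $kG$-modules.

(3) If the covering is trivial near $S$, then $G$ acts freely on the classes, and $H^j((\gr_cD)^\vee)\cong H^j(h(PS_c);E^*)$.
\end{proposition}

\begin{proof}
Let $K_c=\{x:c(x)\le c\}$ and $L_c=\{x:c(x)<c\}$. These are subcomplexes of $\bar X$. By Lemma \ref{order}(1), they are mapped into themselves by $\phi_t(x)=x\cdot t$ for all $t\ge1$. The simplicial chain complex $C=C_*(\bar X;E)$ is ordered, and $(\gr_cC)^\vee$ computes $H^*_c(K_c,L_c;E^*)$.

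\emph{Step 1: a homotopy idempotent.} Call an equivariant map or homotopy of $\bar X$ \emph{ordered} if it sends each simplex of class $c$ into $K_c$. Such maps are proper, since $G$ acts cocompactly. An ordered map or homotopy can be deformed, through ordered ones, to a cellular one, keeping it fixed where it is already cellular. To see this, proceed by induction on the dimension and apply cellular approximation inside $K_c$ to one cell in each $G$-orbit.

Let $f$ be such an approximation of $\phi_1$. There are ordered homotopies
$$f^2\simeq\phi_2\simeq\phi_1\simeq f,$$
and we make their concatenation cellular. All these maps are deformations of the maps $\phi_t$. Parallel transport along the orbits and the deformations therefore identifies the coefficients compatibly, and we omit $E$ from the notation.

We obtain an ordered chain map $e=f_\#$ with $e^2\simeq e$ by an ordered homotopy. Take $D$ from Lemma \ref{split}. If the order is forgotten, then $e\simeq1$, and this proves (1). For (2) and (3) we must identify the image of $\phi_1^*$ on $H^*_c(K_c,L_c)$. This image vanishes in degrees above $m$.

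\emph{Step 2: the image of $\phi_1^*$.} If $c$ is not recurrent, then $\phi_1(K_c)\subset L_c$. So the image is zero, and $S_c=\emptyset$.

Let $c$ be recurrent. Let $K_c^-$ and $L_c^-$ be the sets of points whose forward orbits stay in $K_c$ and $L_c$ respectively. They are closed and positively invariant. The map $\phi_1$ factors as
$$(K_c,L_c)\xrightarrow{\ \phi_1\ }(K_c^-,L_c^-)\subset(K_c,L_c).$$
The composite in the other order is properly homotopic to the identity of $(K_c^-,L_c^-)$, through $\phi_t$ with $0\le t\le1$. Hence the image of $\phi_1^*$ is isomorphic to $H^*_c(W_c)$, where $W_c=K_c^-\setminus L_c^-$.

\emph{Step 3: $W_c$ comes from an index pair.} The set $W_c$ consists of the points whose forward orbit stays in $K_c$ and meets $|c|$. So the sets $W_c$ are pairwise disjoint. If $x\in W_c$ and $x\cdot t\in|c|$ with $t\ge1$, then $x\in|c|$. Therefore
$$W_c\subset|c|\cdot[-1,0].$$
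By Lemmas \ref{limit} and \ref{order}(3), for small $\delta$ all the sets $\cl W_c$ lie over a fixed set $N$ isolating $S$. The stabilizer $G_c$ has finitely many orbits of simplices in $c$, so $\cl W_c/G_c$ is compact.

By Lemma \ref{order}(2), the set $S_c$ is invariant, and it is open and closed in $\bar S$. If $y$ is near $S_c$, then $y\cdot[0,1]\subset|c|$, so $y\in W_c$. Thus $S_c\subset\Int W_c$. Since the $W_c$ are disjoint, $\bar S\cap\cl W_c=S_c$. Hence $I(\cl W_c)=S_c$.

The set $L_c^-$ is closed and positively invariant, and an orbit starting in $W_c$ remains there until it meets $L_c^-$. It follows that
$$(\cl W_c,\ L_c^-\cap\cl W_c)/G_c$$
is an index pair for $S_c/G_c$ in the locally compact space $\bar X/G_c$.

The map $\bar X/G_c\to X$ is a local homeomorphism that commutes with the flows. It is injective on the compact set $S_c/G_c$, hence on a neighborhood of it. Passing to an index pair in that neighborhood gives
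$$\bigoplus_{c'\in Gc}H^*_c(W_{c'})\cong CH^*(PS_c).$$
As $c$ runs over representatives of the $G$-orbits, the sets $PS_c$ partition $S$. This proves (2).

Suppose finally that the covering is trivial near $S$. For small $\delta$, Lemmas \ref{limit} and \ref{order}(3) show that each recurrent class lies in one sheet. Every other class is a single simplex. So all the groups $G_c$ are trivial, and (3) follows.
\end{proof}

\section{Novikov-Morse theory}

\subsection{Inequalities for amenable coverings}

Let $k$ be a field and $G$ amenable. We use the dimension function $\dim_G$ on $kG$-modules introduced by Elek \cite{El}, in the form defined for all modules as mean length \cite{LL}. It is additive on short exact sequences, and $\dim_GkG=1$. For a map $u$ of finitely generated free modules,
\begin{equation}\label{folner}
\dim_G\operatorname{im}u=\lim_F\frac{\operatorname{rank}_ku_F}{|F|}.
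\end{equation}
Here $F$ runs through a F\o lner sequence, and $u_F$ is the finite submatrix indexed by the elements $ge_i$ with $g\in F$. Put
$$p_G(X;t,E)=\sum_j\dim_GH_j(\bar X;E)\,t^j,\qquad p_G(h(A);t,E)=\sum_j\dim_GCH^j(A)\,t^j.$$

For $k=\C$ and trivial $E$, the coefficients of $p_G(X;t,E)$ are the $L^2$-Betti numbers of the covering \cite[Chapter 6]{Lu1}. For $G=\Z^s$, the dimension $\dim_G$ is the rank over $kG$, and these coefficients are the Novikov numbers. If the covering is trivial near $A$, then $p_G(h(A);t,E)$ is the ordinary Poincar\'e polynomial of the Conley index.

\begin{theorem}\label{amen}
Let $G$ be amenable and $k$ a field. For every continuous flow on $X$, every $G$-Morse decomposition $\{A_1,\dots,A_n\}$ and every $E$,
\begin{equation}\label{main}
\sum_{i=1}^np_G(h(A_i);t,E)=p_G(X;t,E)+(1+t)Q(t),
\end{equation}
where $Q$ has nonnegative coefficients. They are integers if $G=\Z^s$.
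\end{theorem}

\begin{proof}
Let $S=\bigcup A_i$, and take $D$ from Proposition \ref{model} with $l=m+2$. Let $n_j$ be the rank of $D_j$. Let $r_j$ and $r_j'$ be the dimensions of the images of $\partial_j$ and $\gr\partial_j$.

Extend the order on the finitely many classes occurring in $(\partial_j)_F$ to a total order. Then $(\partial_j)_F$ is block triangular, with diagonal part $(\gr\partial_j)_F$. Its rank is at least the rank of its diagonal part. By (\ref{folner}), the number $d_j=r_j-r_j'$ is nonnegative.

Formula (\ref{folner}) also shows that transposition preserves the dimension of the image. So for $j\le m+1$,
$$\dim_GH_j(\bar X;E)=n_j-r_j-r_{j+1},\qquad\dim_GCH^j(S)=n_j-r_j'-r_{j+1}'.$$
The second number exceeds the first by $d_j+d_{j+1}$. Both vanish for $j=m+1$, so $d_{m+1}=0$. Also $d_0=0$. Hence (\ref{main}) holds with $Q(t)=\sum_{j=0}^{m-1}d_{j+1}t^j$.
\end{proof}

\subsection{Cancellation over a ring}

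Now $G$ is arbitrary and $k$ is a principal ideal domain. A square matrix $\Theta$ over $kG$ defines a directed graph. It has one edge from $i$ to $j$, labelled $g$, for each $g$ in the support of $\Theta_{ij}$. The label of a path is the product of the labels of its edges.

\begin{definition}
$\Theta$ is \emph{cycle-free} if no nonempty closed path has label $1$.
\end{definition}

Suppose that the covering is trivial near $A$. Let $\beta_j(A)$ be the rank of $H^j(h(A);E^*)$. Let $\tau_j(A)$ be the minimal number of generators of the torsion of $H^{j+1}(h(A);E^*)$. These are the Betti and torsion numbers of the homology index with coefficients in $E$. For a $G$-Morse decomposition put
$$\mu_j=\sum_i\big(\beta_j(A_i)+\tau_j(A_i)+\tau_{j-1}(A_i)\big).$$
If $E$ has rank one, a hyperbolic fixed point of index $j$ contributes $1$ to $\mu_j$ and nothing else.

\begin{theorem}\label{cancel}
Let $\{A_i\}$ be a $G$-Morse decomposition into connected sets near which the covering is trivial. Let $kG\to\Lambda$ be a ring homomorphism that makes $1-\Theta$ invertible for every cycle-free $\Theta$. Then $H_*(X;\Lambda\otimes E)$ is the homology of a complex of free $\Lambda$-modules with $\mu_j$ generators in degree $j$.

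If the flow is $\Pi$-positive modulo $\bigcup A_i$, it suffices to invert $1-\Theta$ for those $\Theta$ in which all nonempty closed paths have labels in $\Pi$.
\end{theorem}

\begin{proof}
Take $D$ from Proposition \ref{model} with $l=m+3$. For small $\delta$, each recurrent class meeting $\bar S$ lies over a small neighborhood of a single $A_i$. Since the $A_i$ are connected, the $G$-orbits of classes with $S_c\ne\emptyset$ correspond bijectively to the $A_i$.

Each $\gr_cD$ is a finite complex of free $k$-modules. By the Smith normal form, it is a direct sum of copies of $k\xrightarrow{1}k$ and of a complex with the minimal number of generators in each degree. Choose such a splitting for one class in each orbit and translate it by $G$. We obtain ordered bases and decompositions
$$D_j=F_j\oplus U_j\oplus V_j,$$
where $\gr\partial$ maps $U_j$ to $V_{j-1}$ by the identity matrix. By Proposition \ref{model}(3), $F_j$ has rank $\mu_j$ for $j\le m+1$, and $F_{m+1}=0$.

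The component $U_j\to V_{j-1}$ of $\partial$ is $1-\Theta_j$, where $\Theta_j$ strictly lowers classes. So a closed path with label $g$ gives $gc<c$ for some class $c$. Hence $g\ne1$, and $\Theta_j$ is cycle-free. In the $\Pi$-positive case, Lemma \ref{order}(3) gives a chain from some point $x$ to $gx$. It cannot lie over $N$, because the covering is trivial there. So $g\in\Pi$.

Thus the components $U_j\to V_{j-1}$ are invertible over $\Lambda$. Cancel them one degree at a time by Gaussian elimination. Such a cancellation is a chain homotopy equivalence. It replaces the differential in that degree by a Schur complement, and merely deletes generators from the two adjacent differentials. So the other components $1-\Theta_i$ are unaffected. We end with a complex on the modules $\Lambda\otimes F_j$. Since $F_{m+1}=0$, its part in degrees at most $m$ computes $H_*(X;\Lambda\otimes E)$.
\end{proof}

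\subsection{Torsion numbers and flat line bundles}

Let $k=\Z$ and $G=\Z^s$. For $0\ne f\in\Z G$ and a homomorphism $\eta:G\to\R$, let $\operatorname{in}_\eta f$ be the sum of the terms of $f$ on which $\eta$ is minimal. Let $\Sigma\subset\Z G$ be the smallest set that
\begin{itemize}
\item contains the units $\pm g$ and is closed under products, and
\item contains $f$ whenever it contains $\operatorname{in}_\eta f$ for some $\eta$.
\end{itemize}
Note that $0\notin\Sigma$. Put $\Lambda_s=\Sigma^{-1}\Z G$.

For injective $\eta$, inverting only those $f$ with $\operatorname{in}_\eta f=\pm g$ gives the rational Novikov ring, which is a principal ideal domain \cite[Chapter 1]{Fa3}. The ring $\Lambda_s$ is a localization of it, and so is also a principal ideal domain.

For $s=1$, the set $\Sigma$ consists of the products $f_+f_-$ in which the lowest coefficient of $f_+$ and the highest coefficient of $f_-$ are $\pm1$. In this case $\Sigma$ is closed under divisors.

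\begin{proposition}\label{det}
Up to units of $\Z G$, the elements of $\Sigma$ are exactly the determinants $\det(1-\Theta)$ of cycle-free matrices $\Theta$.
\end{proposition}

\begin{proof}
We first show that $\det(1-\Theta)\in\Sigma$, by induction on the number of edges. With no edges the determinant is $1$. If the edges form several connected components, the determinant is a product and induction applies. So assume that they form one component.

Suppose there were positive integer weights on the edges forming a circulation with total label $1$. An Euler circuit would then be a closed path with label $1$, which is excluded. By Stiemke's theorem of the alternative, there are a homomorphism $\eta$ and a function $u$ on the vertices such that the numbers
$$w=\eta(g)+u(j)-u(i),$$
one for each edge from $i$ to $j$ with label $g$, are nonnegative and not all zero.

Let $\Theta_0$ consist of the edges with $w=0$. By induction, $\det(1-\Theta_0)\in\Sigma$. Each term of $\det(1-\Theta)$ is a product over disjoint cycles, and its $\eta$-degree is the sum of the corresponding numbers $w$. Therefore $\operatorname{in}_\eta\det(1-\Theta)=\det(1-\Theta_0)$, and $\det(1-\Theta)\in\Sigma$.

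For the converse, let $L(f)\subset G\otimes\R$ be the span of the differences of the exponents of $f$. We show that each $f\in\Sigma$ is a unit multiple of $\det(1-\Theta)$ for a cycle-free $\Theta$ such that
$$\Theta_{i,i+1}=1,\qquad\Theta_{ij}=0\ \text{ for }j>i+1,\qquad\text{all labels lie in }L(f).$$
For a unit take $\Theta=(0)$. For a product, place the two matrices along the diagonal and put $1$ in the remaining superdiagonal position. This creates no new closed path, and $L(f_1f_2)=L(f_1)+L(f_2)$.

Finally let $f_0=\operatorname{in}_\eta f$ and $\det(1-\Theta_0)=uf_0$, where $u$ is a unit and $\Theta_0$ is as above. The labels of $\Theta_0$, and hence the exponents of $uf_0$, lie in $L(f_0)\subset\ker\eta$. So the exponents of $u(f-f_0)$ lie in $L(f)$ and have $\eta>0$. Subtract $u(f-f_0)$ from the lower left entry of $\Theta_0$. The cofactor of this entry in $1-\Theta_0$ is $1$, so the new determinant is $uf$. A closed path that uses a new edge has a label with $\eta>0$. Hence the new matrix is cycle-free.
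\end{proof}

Let $b_j$ be the rank of $H_j(X;\Lambda_s\otimes E)$; this is the Novikov number. Let $q_j$ be the minimal number of generators of its torsion submodule. A point $a\in(\C^*)^s$ defines an evaluation $\Z G\to\C$, and hence a flat line bundle $a^\alpha$.

\begin{theorem}\label{torsion}
Consider any continuous flow on $X$ and the covering of $\alpha$. Let $\{A_i\}$ be a $G$-Morse decomposition into connected sets near which $\alpha$ is exact. Then for all $j$,
\begin{equation}\label{tors}
\mu_j\ge b_j+q_j+q_{j-1},\qquad\sum_{i\le j}(-1)^{j-i}\mu_i\ge\sum_{i\le j}(-1)^{j-i}b_i+q_j.
\end{equation}
If no element of $\Sigma$ vanishes at $a$, then
\begin{equation}\label{line}
\sum_j\mu_jt^j=p(X;t,a^\alpha\otimes E)+(1+t)Q(t),
\end{equation}
where $Q$ has nonnegative integer coefficients. For $s=1$, the condition says that neither $a$ nor $a^{-1}$ is an algebraic integer.
\end{theorem}

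\begin{proof}
By Proposition \ref{det}, Theorem \ref{cancel} applies to $\Lambda_s$ and to the evaluation at $a$. Let $r_j$ be the rank of the $j$-th differential of the resulting complex. Over $\Lambda_s$ we have $\mu_j=b_j+r_j+r_{j+1}$ and $r_{j+1}\ge q_j$, which gives (\ref{tors}). The same count over $\C$ gives (\ref{line}).
\end{proof}

\subsection{Applications to special flows}

\begin{corollary}\label{FJ}
Let the flow be $\Pi$-positive modulo $\bigcup A_i$, where the $A_i$ are disjoint, compact, connected and invariant. Let $E$ be a local system of free abelian groups. If no element of $1+\Z\Pi$ vanishes at $a$, then there is a prime $p$ such that
$$\sum_ip(h(A_i);t,\Z_p\otimes E)=p(X;t,a^\alpha\otimes E)+(1+t)Q(t),$$
where $\Z_p=\Z/p\Z$ and $Q$ has nonnegative integer coefficients.
\end{corollary}

\begin{proof}
The integers $n$ such that some element of $n+\Z\Pi$ vanishes at $a$ form a proper ideal. Choose $p$ with this ideal contained in $p\Z$, and let $k=\Z_{(p)}$. Clearing denominators shows that no element of $1+k\Pi$ vanishes at $a$. The determinants to be inverted in the second part of Theorem \ref{cancel} lie in $1+k\Pi$. Over $k$, the universal coefficient theorem shows that $\mu_j$ is the sum of the mod $p$ Betti numbers of the indices in degree $j$. Now count ranks over $\C$.
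\end{proof}

By Proposition \ref{carry}, this gives the inequalities of Fan and Jost for generalized $\alpha$-flows. For $s=1$ the condition on $a$ is that of \cite[Theorem 4.5.4]{FJ1}. For $s>1$, the condition in \cite{FJ1} refers to a basis of $G$. It is the case in which $\Pi$ consists of the nonconstant monomials with nonnegative exponents.

Theorem \ref{exist} yields the next two results. Neither assumes anything about the signs of the periods.

\begin{corollary}[Vanishing theorem]\label{vanish}
Suppose that $R_G=\emptyset$. If $G$ is amenable, then all $L^2$-Betti numbers of the covering vanish. If $G=\Z^s$, then $H_*(X;\Lambda_s)=0$.
\end{corollary}

\begin{corollary}\label{hyp}
Suppose that, for a smooth flow on a closed manifold, $R_\alpha$ consists of finitely many hyperbolic fixed points and closed orbits. Let $c_j$ and $a_j$ be their numbers in index $j$, where a closed orbit of index $j$ has a $(j+1)$-dimensional unstable manifold. Then (\ref{tors}) holds, for trivial $E$, with $\mu_j=c_j+a_j+a_{j-1}$.
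\end{corollary}

\begin{proof}
$R_\alpha$ is isolated, so it is a $G$-Morse set. By Lemma \ref{limit}, a closed $\ep$-chain through a lift of one of the closed orbits stays over a small neighborhood of that orbit. Its projection winds around the orbit a positive number of times. So the orbit has period zero, and $\alpha$ is exact near it. The homology index of a closed orbit of index $j$ is either $\Z$ in degrees $j$ and $j+1$, or $\Z_2$ in degree $j$. In both cases the orbit contributes $1$ to $\mu_j$ and $1$ to $\mu_{j+1}$.
\end{proof}

\section{Sharpness of the inequalities}

\subsection{Flows obtained from matchings}

Let $v$ be a downward gradient-like vector field for a self-indexing Morse function on a closed manifold $M$. Assume transversality for critical points of consecutive indices. A \emph{matching} is a set of orbits, with disjoint closures, that join critical points of consecutive indices.

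The \emph{graph} of a matching has as vertices the lifts of the matched orbits to $\bar M$. It has an arrow $\gamma\to\gamma'$ if the upper end of $\gamma$ and the lower end of $\gamma'$ have consecutive indices and are joined by an orbit other than $\gamma$.

\begin{lemma}\label{match}
If the graph has no directed cycle, then $M$ has a smooth flow for which $R_G$ is the set of unmatched critical points. Near these points the flow is that of $v$.
\end{lemma}

\begin{proof}
The proof of Milnor's cancellation theorem \cite[Theorem 5.4]{Mi} is local along the connecting orbit, and provides two facts.
\begin{itemize}
\item After a local change of $v$, which preserves the connections between consecutive indices, the closure of each matched orbit has a chart in which $v=(u(x),-y,z)$, with $x\in\R$.
\item One can then alter $v$, in an arbitrarily small neighborhood of this closure, so that no orbit stays for all time in a fixed compact neighborhood of it in the chart.
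\end{itemize}
Make the first change. Let $S$ be the union of the critical points and the matched orbits. Let $N$ be the disjoint union of these compact neighborhoods and of small balls about the unmatched critical points, chosen so that the covering is trivial over $N$.

Call the components of $\bar S$ \emph{pieces}. An orbit outside $\bar S$ running from one piece to a piece is a \emph{connection}. Give an unmatched point of index $j$ the height $j$. Give a matched orbit between indices $j+1$ and $j$ the height $j+\frac12$. A connection lowers the height unless it is an arrow of the graph, in which case it preserves the height. So there is no cycle of connections.

Fix a neighborhood $N'$ of $S$ with closure in $\Int N$. By compactness of the space of broken orbits, there is $r>0$ with the following property. If an orbit arc of $v$ begins and ends within $4r$ of pieces $c$ and $c'$, then either it lies over $N'$ and $c=c'$, or a nonempty sequence of connections leads from $c$ to $c'$.

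Make the second change inside the $r$-neighborhood of $S$. Cut a closed $\ep$-chain of the new flow into passages, as in the proof of Proposition \ref{carry}. Along the passages the flow is that of $v$. Every orbit of $v$ comes within $r$ of a critical point in bounded time. So for small $\ep$ the passages have bounded duration and are close to orbit arcs of $v$. Since there is no cycle of connections, all these arcs lie over $N'$. Hence the chain lies over $N$.

By Lemma \ref{limit}, $R_G\subset I(N)$. The set $I(N)$ consists of the unmatched critical points, and these belong to $R_G$ because they are fixed.
\end{proof}

\subsection{The range of coefficients and of covering groups}

\begin{theorem}\label{realize}
Let $G$ be finitely generated, and let $\Theta$ be a cycle-free $r\times r$ matrix over $\Z G$. There are a closed $6$-manifold $M$, a connected $G$-covering and a smooth flow such that:

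(1) $R_G$ is a finite set of hyperbolic fixed points, none of index $2$;

(2) $H_2(M;W)=\ker(1-\Theta:W^r\to W^r)$ for every right $\Z G$-module $W$.
\end{theorem}

\begin{proof}
Take letters $x_1,\dots,x_r$, and letters $y_l$ corresponding to generators of $G$. Write each entry $\Theta_{ij}$ as a sum of terms $\pm g$ without cancellation. For each such term form the word $ux_j^{\pm1}u^{-1}$, where $u$ is a word in the $y_l$ representing $g$. Let $w_i$ be the product of these words over the $i$-th row.

Build an orientable $6$-dimensional handlebody with one $0$-handle, a $1$-handle for each letter, and $r$ $2$-handles. Attach the $i$-th $2$-handle along a circle that crosses the belt spheres exactly as the word $x_iw_i^{-1}$ prescribes. Let $M$ be the double. The dual handles have index at least $4$. The assignment $x_i\mapsto1$, together with the chosen images of the $y_l$, defines the covering.

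In the equivariant handle complex, the boundary of the $2$-handles has matrix $1-\Theta$ on the handles $x_j$ and is zero on the handles $y_l$. There are no $3$-handles, so (2) holds.

Match the $i$-th $2$-handle with the handle $x_i$ along the orbit given by the first letter of $x_iw_i^{-1}$. A directed cycle in the graph of this matching would be a closed path of $\Theta$ with label $1$. So Lemma \ref{match} applies and gives (1).
\end{proof}

\begin{corollary}\label{fail}
(1) If some element of $\Sigma$ vanishes at $a\in(\C^*)^s$, then (\ref{line}) fails for a smooth flow on a closed manifold.

(2) If $G$ is finitely generated and contains a nonabelian free group, then (\ref{main}), read with von Neumann dimensions, fails for a smooth flow on a closed manifold with a $G$-covering.
\end{corollary}

\begin{proof}
(1) By Proposition \ref{det}, there is a cycle-free $\Theta$ such that $1-\Theta$ is singular at $a$. Theorem \ref{realize} gives a flow with $\mu_2=0$ and $H_2(M;a^\alpha)\ne0$.

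(2) Let $g,h\in G$ generate a free group of rank two. Index rows and columns by $g,g^{-1},h,h^{-1}$. Put $\Theta_{xy}=y$ if $y\ne x^{-1}$, and $\Theta_{xy}=0$ otherwise. The labels of paths are nonempty reduced words, so $\Theta$ is cycle-free. As in the proof of the Ihara-Bass formula \cite{Ba},
$$1-\Theta=\begin{pmatrix}1&g^{-1}&0&0\\g&1&0&0\\0&0&1&h^{-1}\\0&0&h&1\end{pmatrix}-\begin{pmatrix}1\\1\\1\\1\end{pmatrix}\begin{pmatrix}g&g^{-1}&h&h^{-1}\end{pmatrix}.$$
Each $2\times2$ block is a column times a row. So $1-\Theta$ factors through $(\Z G)^3$, and its kernel on $(\ell^2G)^4$ has von Neumann dimension at least $1$. In Theorem \ref{realize} the second $L^2$-Betti number is then at least $1$. The left side of (\ref{main}) has no term in $t^2$.
\end{proof}

By the Tits alternative, for a finitely generated linear group $G$ the $L^2$-inequalities therefore hold for all flows if and only if $G$ is amenable.

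\subsection{Exactness for infinite cyclic fundamental group}

Put $R=\Z[z,z^{-1}]$ and $\Lambda=\Lambda_1$. Two matrices are \emph{equivalent} if they differ by invertible row and column operations.

\begin{lemma}\label{algebra}
Let $A$ be a matrix over $R$ whose Smith form over $\Lambda$ has exactly $u$ unit entries. For some $n$, the matrix $A\oplus I_n$ is equivalent over $R$ to a matrix with a square submatrix $1-\Theta$ of size $u+n$, where $\Theta$ is cycle-free.
\end{lemma}

\begin{proof}
Let $A$ have $b$ rows and $a$ columns. Over $\Lambda$ it is equivalent to some $I_u\oplus A'$. So there are a $b\times(b-u)$ matrix $Y$ and an $(a-u)\times a$ matrix $Y'$ such that
$$B=\begin{pmatrix}A&Y\\Y'&0\end{pmatrix}$$
is invertible over $\Lambda$. After clearing denominators, $Y$ and $Y'$ have entries in $R$. The matrix
$$\begin{pmatrix}A&Y&0\\Y'&0&I_{a-u}\\0&I_{b-u}&0\end{pmatrix}$$
is equivalent over $R$ to $A\oplus I_{a+b-2u}$. It contains $B$, which has size $u+(a+b-2u)$. It remains to show that $B$ is equivalent to some $1-\Theta$ after adding an identity block.

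Since $\Sigma$ is closed under divisors, $\det B=f_+f_-\in\Sigma$. The module $W=\operatorname{coker}B$ is killed by $f_+f_-$. It has no $\Z$-torsion, because $B$ is injective modulo every prime. Put
$$W_+=\{w:f_+w=0\},\qquad W_-=W/W_+\cong f_+W.$$
Both modules are finitely generated over $R$ and have no $\Z$-torsion, and $f_\pm W_\pm=0$.

The highest coefficient of $f_-$ is $\pm1$. So the $\Z[z]$-span $L$ of a finite generating set of $W_-$ is a free abelian group of finite rank. If $z$ acts on $L$ by the integer matrix $T_-$, then
$$W_-=L[z^{-1}]=\operatorname{coker}(1-z^{-1}T_-).$$
In the same way, $W_+=\operatorname{coker}(1-zT_+)$ for an integer matrix $T_+$.

Hence $W$ is presented by a block triangular matrix $1-\Theta$ with these two diagonal blocks. A closed path of $\Theta$ stays in one block, so its label is a nonzero power of $z$. Thus $\Theta$ is cycle-free. By Schanuel's lemma, two injective square matrices with isomorphic cokernels become equivalent after adding identity blocks. This finishes the proof.
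\end{proof}

\begin{theorem}\label{exact}
Let $M$ be a closed connected smooth manifold of dimension $m\ge6$ with $\pi_1M=\Z$, and let $\alpha\ne0$. There is a smooth flow on $M$ for which $R_\alpha$ consists of hyperbolic fixed points, exactly $b_j+q_j+q_{j-1}$ of them of index $j$ for each $j$. Here $b_j$ and $q_j$ are the numbers of $H_*(M;\Lambda_1)$.

In particular, $M$ has a flow with $R_\alpha=\emptyset$ if and only if $H_*(M;\Lambda_1)=0$.
\end{theorem}

\begin{proof}
Remove tubular neighborhoods of two disjoint circles that represent a generator of $\pi_1M$. Both boundary inclusions of the remaining cobordism are isomorphisms on $\pi_1$. We use the following facts about such a cobordism, from the proof of the $s$-cobordism theorem \cite[Chapter 1]{Lu2}.
\begin{itemize}
\item It has a handle decomposition with indices between $2$ and $m-2$.
\item One may add cancelling pairs of handles in this range. Elementary changes of basis in the handle complex, and multiplication of a basis element by $\pm z^i$, can be realized geometrically. Since $\operatorname{Wh}(\Z)=0$, every change of basis is a product of these after stabilization.
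\item By the Whitney trick, one may arrange that the orbits between consecutive indices correspond, without cancellation, to the terms $\pm z^i$ of the boundary matrices.
\end{itemize}

Thus $M$ has exactly one handle of each index $0,1,m-1,m$. The boundary maps in degrees $1$ and $m$ have the form $1\pm z$ up to units. We match these two pairs, each along one of its two connecting orbits, and cancel them over $\Lambda$.

Now proceed through $j=2,\dots,m-3$. Let $U_j$ be the set of $j$-handles already paired with $(j-1)$-handles, so that $U_2=\emptyset$. After the previous cancellations, the differential in degree $j+1$ is the matrix $A$ over $R$ obtained from $\partial_{j+1}$ by deleting the coordinates in $U_j$.

Apply Lemma \ref{algebra} to $A$. Realize it by adding pairs of indices $j,j+1$, and by changing bases among the $(j+1)$-handles and among the $j$-handles outside $U_j$. This leaves the blocks chosen earlier unchanged. We obtain a block $1-\Theta_{j+1}$ from a set $U_{j+1}$ of $(j+1)$-handles to a set of $j$-handles disjoint from $U_j$. Cancel it over $\Lambda$.

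The size of this block equals the number of unit entries in the Smith form of the stabilized matrix. So the entries of the Schur complement generate a proper ideal of $\Lambda$. The later steps preserve this property.

We end with a complex of free $\Lambda$-modules, generated by the unpaired handles, that computes $H_*(M;\Lambda)$. None of its differentials has a unit in its Smith form. Hence its differential in degree $j+1$ has rank $q_j$, and it has $b_j+q_j+q_{j-1}$ generators in degree $j$.

Finally apply the Whitney trick. For each diagonal entry of each block $1-\Theta_{j+1}$, match the orbit that corresponds to the term $1$. All the blocks are cycle-free, so the graph of the matching has no directed cycle. Lemma \ref{match} gives the required flow. The last statement follows from this and Corollary \ref{vanish}.
\end{proof}

\end{document}
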